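\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\sd}{\ensuremath{\mathit{SD}}}
\newcommand{\tX}{\mathsf{X}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\tV}{\mathsf{V}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tK}{\mathsf{K}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{On the Manipulability of Efficient Random Assignment Rules\\ under Weak Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random assignment rules map the preferences of $n$ agents over $n$ objects to assignment probabilities. For strict preferences, the probabilistic serial rule is \sd-efficient, treats equals equally, and is lexicographically (and hence weakly) strategyproof. Whether any rule retains these properties when agents may be indifferent is a long-standing question. The known impossibilities assume envy-freeness, full strategyproofness, or agreement with the probabilistic serial rule. We show that \emph{(i)} no \sd-efficient rule that treats equals equally is lexicographically strategyproof if $n\geq 15$, \emph{(ii)} no such rule is even weakly strategyproof if agents with the same favorite objects must get them with the same probability, and \emph{(iii)} under strong equal treatment of equals, six agents with four indifference classes each already yield the latter impossibility. Conversely, we construct an anonymous, neutral, and \sd-efficient rule that no agent with at most three indifference classes can manipulate. This settles the lexicographic form of the question. The form with weak strategyproofness and anonymity alone remains open beyond three classes.
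\end{abstract}

\section{Introduction}

When indivisible objects such as rooms, offices, or school seats are allocated without money, agents with the same preferences can usually be treated alike only by means of a lottery. A random assignment rule computes the probabilities of such a lottery from ordinal preferences. Ideally, it is fair, leaves no mutually beneficial trade of probabilities, and does not reward lies.

\citet{BM01} have shown that these goals conflict if strategyproofness is required for every utility function that represents an agent's ranking. They also proposed a way out. Their probabilistic serial rule is efficient with respect to stochastic dominance (\sd-efficient), envy-free, and \emph{weakly strategyproof}: no lie yields an allocation that stochastically dominates the truthful one. The rule is even \emph{lexicographically strategyproof}, so it cannot be manipulated by agents who first maximize the probability of their best object, then that of their second best, and so on \citep{SV15,Cho18}.

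These guarantees require strict preferences, although ties are common in assignment problems. \citet{KS06} extended the probabilistic serial rule to weak preferences and found that the extension is not weakly strategyproof. They also proved that no \sd-efficient and \emph{envy-free} rule is, and \citet{SY16} obtained this on a much smaller domain. \citet{ALR16} showed that no efficient rule that \emph{agrees with the probabilistic serial rule} on strict profiles is weakly strategyproof. They state as an open problem whether any anonymous rule combines \sd-efficiency with weak strategyproofness under ties.\footnote{For voting, anonymity, neutrality, \sd-efficiency, and weak strategyproofness are incompatible under ties \citep{BBEG18,BL25}. This does not carry over to assignment, which is a subdomain of voting.} On the positive side, such rules exist when all agents have at most two indifference classes \citep{BM04}.

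The assumptions of these impossibilities are strong. Envy-freeness is violated by random serial dictatorship, and it conflicts with weak strategyproofness already for three agents. For three agents, however, random serial dictatorship is anonymous, \sd-efficient, and fully strategyproof. The known arguments therefore do not show whether the obstacle lies in ties or in envy-freeness. To our knowledge, it has not even been ruled out that some fair and \sd-efficient rule is lexicographically strategyproof for all weak preferences.

We rule this out. \emph{For $n\geq 15$, no rule satisfies \sd-efficiency, equal treatment of equals, and lexicographic strategyproofness} (Corollary~\ref{cor:lex}). This follows from an impossibility for weak strategyproofness with one further condition: agents with the same set of favorite objects get this set with the same probability (Theorem~\ref{thm:main}). Under strong equal treatment of equals \citep{Nest17}, six agents and four indifference classes suffice (Theorem~\ref{thm:six}). Both fairness conditions follow from envy-freeness and hold for random serial dictatorship, so the two theorems strengthen that of Katta and Sethuraman for the respective numbers of agents. Finally, we construct a rule that is anonymous, neutral, and \sd-efficient on all profiles and cannot be manipulated by agents with at most three indifference classes (Theorem~\ref{thm:rule}). This answers the question of \citet{ALR16} affirmatively for trichotomous preferences and shows that four classes are necessary in Theorem~\ref{thm:six}. We do not answer that question for weak strategyproofness and anonymity alone on the full domain.

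Our approach comes from the work of \citet{BBL22} on set-valued voting rules. They observed that ties turn a very weak incentive axiom into two rigid implications about an agent's best and worst outcomes, and they chained these implications to show that certain groups can enforce or exclude outcomes. We use a version of these implications one level below the agents' favorite objects. It shows that a group of indifferent agents, whom we call \emph{guards}, can enforce full service from a block of objects. The other agents are then left with a fixed \emph{fraction} of one object. Objects whose supply is smaller than an agent's demand are a known source of manipulation in multi-unit assignment \citep{Koji09,Aziz14,SS14}. The guards create such an object within the standard unit-demand model.

\section{The Model}

Let $N=\{1,\dots,n\}$ be a set of agents and $O$ a set of $n$ objects. Each agent $i$ has a complete and transitive \emph{preference relation} $\succsim_i$ on $O$ with indifference classes $I_i^1,I_i^2,\dots$, listed from best to worst. We call $I_i^1$ his \emph{top class}. Preference relations are written as lists of classes, braces around singletons are omitted, and $*$ stands for one last class containing all unlisted objects. A \emph{profile} $R$ contains a preference relation for every agent.

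A \emph{(random) assignment} is a doubly stochastic matrix $p=(p_{io})_{i\in N,o\in O}$. Its row $p_i$ is the \emph{allocation} of agent $i$, and $p_i(S)=\sum_{o\in S}p_{io}$. Agent $i$ \emph{holds} $o$ if $p_{io}>0$. A \emph{rule} $f$ maps each profile $R$ to an assignment with rows $f_i(R)$.

\subsection{Axioms for Random Assignment Rules}

Agent $i$ weakly \sd-prefers $q_i$ to $p_i$ if $q_i(I_i^1\cup\dots\cup I_i^k)\geq p_i(I_i^1\cup\dots\cup I_i^k)$ for all $k$, and strictly so if one of these inequalities is strict. An assignment is \emph{\sd-efficient} if no assignment is weakly \sd-preferred by all agents and strictly by one. A rule is \sd-efficient if all its assignments are.

A rule is \emph{anonymous} if it commutes with renaming agents and \emph{neutral} if it commutes with renaming objects. We use three further fairness conditions, each of which is imposed on $p=f(R)$ for all profiles $R$ and agents $i,j$.
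\begin{itemize}[itemsep=1pt]
\item \emph{Equal treatment of equals}: if ${\succsim_i}={\succsim_j}$, then $p_i(I_i^k)=p_j(I_j^k)$ for all $k$.
\item \emph{Equal treatment at the top}: if $I_i^1=I_j^1$, then $p_i(I_i^1)=p_j(I_j^1)$.
\item \emph{Strong equal treatment of equals}: if $I_i^\ell=I_j^\ell$ for all $\ell\leq k$, then $p_i(I_i^k)=p_j(I_j^k)$.
\end{itemize}
The first condition follows from anonymity. The third is the condition of \citet{Nest17}, stated for weak preferences. It implies the other two and follows from \emph{envy-freeness}, which requires that every agent weakly \sd-prefers his allocation to every other.

\subsection{Strategyproofness}

Let $R$ and $R'$ differ only in the preference relation of agent $i$, and let $I^1,I^2,\dots$ be his classes in $R$. A rule $f$ is \emph{weakly strategyproof} if, for all such $R$, $R'$, and $i$, agent $i$ does not strictly \sd-prefer $f_i(R')$ to $f_i(R)$. It is \emph{lexicographically strategyproof} if, whenever the two allocations differ on some class $I^k$, the first such class gets more probability in $f_i(R)$. Lexicographic strategyproofness implies weak strategyproofness.

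Suppose that $f$ is weakly strategyproof and that $f_i(R)$ and $f_i(R')$ give the same probability to $I^1$. Then the following implications hold. They are our counterparts of the two implications of \citet{BBL22}.
\begin{enumerate}[label=(SP\arabic*),leftmargin=3.5em,itemsep=1pt]
\item If agent $i$ holds only objects in $I^1\cup I^2\cup I^3$ in $f(R')$, then $I^2$ gets at most as much probability in $f_i(R')$ as in $f_i(R)$.
\item If agent $i$ holds only objects in $I^1\cup I^2$ in $f(R')$, then the same is true in $f(R)$.
\end{enumerate}
A violation of (SP1) would make $f_i(R')$ strictly \sd-preferred to $f_i(R)$, and (SP2) is a special case of (SP1). Note that the premise of (SP1) always holds if $\succsim_i$ has three classes.

\subsection{Trading Cycles and Cheap Objects}

Given a profile and an assignment, we draw an \emph{arc} $o\to o'$ if some agent holds $o$ and weakly prefers $o'$ to $o$. The arc is \emph{strict} if some holder of $o$ strictly prefers $o'$. A \emph{trading cycle} is a directed cycle with a strict arc. The following characterization is due to \citet{BM01} and \citet{KS06}.

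\begin{lemma}\label{lem:cycle}
An assignment is \sd-efficient if and only if it has no trading cycle.
\end{lemma}
\begin{proof}
Exchanging a small amount of probability along a trading cycle is an improvement. Conversely, in an improvement every agent's new allocation arises from his old one by moving probability along arcs, and some agent uses a strict arc. Column sums do not change, so these moves form a circulation. The strict arc therefore lies on a cycle.
\end{proof}

We call an object \emph{cheap} if every object can be reached from it along arcs. In an \sd-efficient assignment, the following statements hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=3.5em,itemsep=1pt]
\item If an agent holds an object from his last class, then this object is cheap.
\item No agent holds an object that he ranks strictly below a cheap object.
\item If an agent holds an object that he ties with a cheap object, then it is cheap too.
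\end{enumerate}
Statements (C1) and (C3) follow from the definition. A violation of (C2) gives a strict arc into a cheap object and hence a trading cycle.

\section{Results}

In both impossibility proofs, all agents have the same top class and receive it with the same probability. Thus (SP1) and (SP2) apply to every deviation we consider, and every agent has the same remaining demand, which is slightly less than one object. We first show that it suffices to treat one value of $n$.

\begin{lemma}\label{lem:pad}
Let $n\geq n_0$ and let $f$ be an \sd-efficient rule for $n$ agents. There is an \sd-efficient rule for $n_0$ agents that inherits from $f$ weak strategyproofness, lexicographic strategyproofness, and each of the three equal treatment conditions. This also holds if both rules are defined only for preference relations with at most four classes.
\end{lemma}
\begin{proof}
Given a profile for $n_0$ agents, add agents $t=n_0+1,\dots,n$ and objects $o_t$. Agent $t$ reports $o_t,*$, and the original agents put all new objects into their last class. If an agent other than $t$ held $o_t$, then $o_t$ would be cheap by (C1). By (C2), agent $t$ would get all of $o_t$, a contradiction. So $f$ induces an assignment of the original objects to the original agents. It has no trading cycle, and it gives every class of every original agent the same probability as before. Hence all listed axioms carry over.
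\end{proof}

\subsection{Strong Equal Treatment of Equals}

Our first theorem shows the argument in its simplest form. Three guards leave exactly half of an object $y$ to the other agents, who also compete for an object $x$. An agent who is indifferent between $x$ and $y$ must get this half on top of his full share of $x$. An agent who prefers $x$ to $y$ then gains by claiming to be indifferent.

\begin{theorem}\label{thm:six}
No rule satisfies \sd-efficiency, weak strategyproofness, and strong equal treatment of equals if $n\geq 6$, even if all preference relations have at most four indifference classes.
\end{theorem}
\begin{proof}
Suppose that $f$ is such a rule. By Lemma~\ref{lem:pad}, we may assume that $n=6$. Let $O=\{a,x,y,u,v,z\}$. We use the following preference relations.
\[
\begin{array}{lll}
\tX\colon\ a,x,* \qquad& \tY\colon\ a,x,y,* \qquad& \tT\colon\ a,\{x,y\},*\\[2pt]
\tV\colon\ a,y,* & \tK\colon\ a,y,\{u,v\},* \qquad& \tG\colon\ a,\{y,u,v\},*
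\end{array}
\]
Agents $4$, $5$, and $6$ are the \emph{guards} and report $\tG$ unless stated otherwise. We name a profile by the reports of agents $1$, $2$, and $3$. Probabilities are measured in \emph{units} of $1/6$. Thus every object has $6$ units, and every agent gets $1$ unit of $a$ and $5$ units of other objects.

We start with two observations on profiles in which agents $1$, $2$, and $3$ report $\tX$, $\tY$, or $\tT$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item \emph{If at least two agents report $\tX$ or $\tY$, then $x$ is not cheap and no guard holds it.} If $x$ were cheap, both agents would hold $5$ units of it by (C2). Now apply (C1).
\item \emph{If $y$ is not cheap, then the guards hold at most $3$ units of it in total.} If a guard holds $y$, then $u$ and $v$ are not cheap by (C3). By (C1), the guards hold all $12$ units of $u$ and $v$, and their remaining demand is $3$.
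\end{enumerate}

\step{Step 1: In $(\tT,\tX,\tX)$, agent $1$ holds only $a$, $x$, and $y$.}
Consider $(\tY,\tX,\tX)$. By (a) and strong equal treatment, agent $1$ holds $2$ units of $x$. Suppose that he holds an object from his last class. Then $y$ is not cheap by (C2), so agents $2$ and $3$ do not hold $y$ by (C1). By (b), agent $1$ holds at least $3$ units of $y$. He thus holds more than $5$ units besides $a$, which is impossible. Hence he holds only $a$, $x$, and $y$ in $(\tY,\tX,\tX)$, and (SP2) gives the claim.

\step{Step 2: In $(\tT,\tX,\tX)$, the guards hold only $a$, $y$, $u$, and $v$.}
Fix a guard $g$ and let $R'$ arise from $(\tT,\tX,\tX)$ by letting $g$ report $\tK$. If agent $1$ reported $\tV$ in $R'$, he would hold as much of $y$ as $g$, and hence at most $3$ units. Since $\tV$ has three classes, (SP1) shows that agent $1$ holds at most $3$ units of $y$ in $R'$ as well.

Suppose that $g$ holds $x$ or $z$ in $R'$. By (C2), none of $y$, $u$, and $v$ is cheap. By (C1), agents $1$, $2$, and $3$ hold neither $u$ nor $v$, and agents $2$ and $3$ do not hold $y$. The other two guards hold at most $10$ units of $\{u,v\}$, so $g$ holds at least $2$. Consequently, no other guard holds $y$, since he could trade it with $g$ for $u$ or $v$. So $g$ holds at least $3$ units of $y$ and more than $5$ units besides $a$, a contradiction. The claim now follows from (SP2).

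\step{Step 3: Agent $1$ can manipulate in $(\tY,\tY,\tY)$.}
In $(\tT,\tX,\tX)$, the guards hold $15$ of the $18$ units of $\{y,u,v\}$ by Step~2. So agent $1$ holds at most $3$ units of $y$, and by Step~1 at least $2$ units of $x$. Agents $2$ and $3$ therefore hold at most $2$ units of $x$ each.

Now let first agent $2$ and then agent $3$ switch from $\tX$ to $\tY$. By (SP1), the switching agent's share of $x$ does not increase. By strong equal treatment, the other of the two has the same share. So both hold at most $2$ units of $x$ in $(\tT,\tY,\tY)$, and agent $1$ holds at least $2$ by (a). This gives an arc $x\to y$. Hence agents $2$ and $3$ do not hold $y$, as that would give a strict arc $y\to x$. Moreover, $y$ is not cheap by (a) and (C3). By (b), agent $1$ holds at least $3$ units of $y$.

Agent $1$ thus gets $1$, $2$, and $3$ units of $a$, $x$, and $y$ in $(\tT,\tY,\tY)$. In $(\tY,\tY,\tY)$, he gets $1$ unit of $a$, $2$ units of $x$, and at most $2$ units of $y$. This contradicts weak strategyproofness.
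\end{proof}

\begin{remark}\label{rem:indep}
None of the three axioms can be omitted. Random serial dictatorship violates only \sd-efficiency, the rule of \citet{KS06} violates only weak strategyproofness, and serial dictatorship violates only the fairness condition. For strict preferences, the probabilistic serial rule satisfies all three. For $n\leq 3$, ex post efficiency implies \sd-efficiency \citep{ALR16}, so random serial dictatorship satisfies all three as well. We do not know what happens for $n\in\{4,5\}$.
\end{remark}

\subsection{Equal Treatment at the Top}

The last proof compares different preference relations that agree on their first two classes. We now avoid all such comparisons below the top class. The main difficulty is in Step~3, where the third agent could absorb any change in the shares of $x$. We prevent this by giving one competitor his own block of guarded objects, which fixes his share of $x$.

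\begin{theorem}\label{thm:main}
No rule satisfies \sd-efficiency, weak strategyproofness, equal treatment of equals, and equal treatment at the top if $n\geq 15$.
\end{theorem}
\begin{proof}
Suppose that $f$ is such a rule. By Lemma~\ref{lem:pad}, we may assume that $n=15$. We partition the objects into a set $A$ of two objects, single objects $x$, $y_1$, and $y_2$, sets $U_1$ and $U_2$ of three objects each, and a set $Z$ of four objects. The set $B_i=\{y_i\}\cup U_i$ is called \emph{block} $i$. Whenever $i\in\{1,2\}$, we write $j$ for the other index.

Besides agents $1$, $2$, and $3$, there are four \emph{guards of $B_1$}, four \emph{guards of $B_2$}, and four \emph{fillers}. With $U=U_1\cup U_2$, we use the following preference relations.
\[
\begin{array}{rl@{\qquad\quad}rl}
\text{guards of }B_i\colon & A,\ B_i,\ Z,\ y_j,\ U_j,\ x & \tX\colon & A,\ x,\ Z,\ \{y_1,y_2\},\ U\\[2pt]
\text{fillers}\colon & A,\ Z,\ \{y_1,y_2\},\ U,\ x & \tY\colon & A,\ x,\ y_1,\ Z,\ y_2,\ U\\[2pt]
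\tV_i\colon & A,\ y_i,\ * & \tD\colon & A,\ x,\ Z\cup\{y_1,y_2\},\ U\\[2pt]
&& \tT_i\colon & A,\ \{x,y_i\},\ Z,\ y_j,\ U
\end{array}
\]
A profile is \emph{regular} if guards and fillers report as shown, agent $3$ reports $\tX$, $\tY$, or $\tD$, and each agent $i\in\{1,2\}$ reports $\tX$, $\tY$, $\tD$, or $\tT_i$. We name a regular profile by the reports of agents $1$, $2$, and $3$.

Probabilities are now measured in units of $1/15$. Equal treatment at the top is used only through the following consequence.
\begin{equation}\tag{$\star$}
\text{If all agents have top class $A$, then every agent gets $2$ units of $A$.}
\end{equation}
So every agent gets $13$ units outside $A$. A block has $60$ units, and its guards can take at most $52$ of them.

\step{Step 1: Consequences of efficiency.}
The following statements hold in every regular profile and for $i\in\{1,2\}$.
\begin{enumerate}[label=(\alph*),itemsep=3pt]
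\item \emph{Only agents $1$, $2$, and $3$ hold $x$.}

By (C1), it suffices to show that $x$ is not cheap. Suppose that it is. By (C2), agent $3$ holds $13$ units of $x$, and agent $1$ holds only objects from his first two classes. So agent $1$ reports $\tT_1$ and holds at least $11$ units of $y_1$. Then $y_1$ is cheap by (C3), and the guards of $B_1$ hold $52$ units of $B_1$ by (C2). But $11+52>60$.

\item \emph{Only the guards of $B_i$ hold objects of $U_i$. Hence at least $8$ units of $y_i$ are held by other agents.}

Suppose that another agent $h$ holds $u\in U_i$. Since $U_i$ has only $45$ units, some guard of $B_i$ holds an object $o\notin A\cup U_i$, and $o\neq x$ by (a). The guard weakly prefers $u$ to $o$, and $h$ weakly prefers $o$ to $u$. The preference of $h$ is strict if $o=y_i$, and that of the guard is strict otherwise. This is a trading cycle. The guards thus hold all $45$ units of $U_i$ and at most $7$ units of $y_i$.

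\item \emph{If agent $i$ reports $\tT_i$ and holds more than $2$ units of $x$, then he holds at least $8$ units of $y_i$. In particular, he never holds more than $5$ units of $x$ when reporting $\tT_i$.}

Agent $3$ holds fewer than $13$ units of $x$. By (b), he holds some $o\in Z\cup\{y_1,y_2\}$. This gives a strict arc $o\to x$, and agent $i$ gives an arc $x\to y_i$. Suppose that $y_i$ is held by an agent $h\neq i$ who is not a guard of $B_i$. If $h\in\{1,2,3\}$, there is a strict arc $y_i\to x$. Otherwise, $h$ weakly prefers $o$ to $y_i$. Both cases yield a trading cycle. So there is no such $h$, and (b) gives the claim.

\item \emph{If agent $i$ reports $\tT_i$, then no agent reporting $\tD$ holds $y_i$.}

Otherwise, there is a strict arc $y_i\to x$, so agent $i$ does not hold $x$. Agent $i$ and the guards of $B_i$ get $65>60$ units outside $A$. By (a) and (b), one of them holds some $o\in Z\cup\{y_j\}$. This gives a strict arc $o\to y_i$, and the agent reporting $\tD$ gives an arc $y_i\to o$.
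\end{enumerate}

In Steps~2 and~3, we fix a profile $R$ and an agent $i$ such that
\[
R=(\tT_1,\tT_2,\tX)\text{ and }i\in\{1,2\},\qquad\text{or}\qquad R=(\tY,\tT_2,\tY)\text{ and }i=2.
\]
In both cases, every agent other than $i$ and the guards of $B_i$ ranks $Z$ strictly above $y_i$.

\step{Step 2: In $R$, agent $i$ holds at most $8$ units of $y_i$.}
Fix a guard $g$ of $B_i$ and let $R'$ arise from $R$ by letting $g$ report $\tV_i$. We show that $g$ holds only objects of $A\cup B_i$ in $R'$. If agent $i$ also reported $\tV_i$, he would hold at most $7.5$ units of $y_i$ by equal treatment of equals. Since $\tV_i$ has three classes, (SP1) shows that agent $i$ holds at most $7.5$ units of $y_i$ in $R'$.

Next, no object of $\{x\}\cup B_j$ is cheap in $R'$. Suppose first that some object of $B_j$ is cheap. By (C2), the guards of $B_j$ hold $52$ units of $B_j$. These include some of $y_j$, so $y_j$ is cheap by (C3). By (C2), agent $j$ holds only objects of $A\cup\{x,y_j\}$. If $R=(\tY,\tT_2,\tY)$, the same is true for agent $3$. If $R=(\tT_1,\tT_2,\tX)$, agent $j$ holds $x$ because at most $8$ units of $y_j$ are left for him. Then $x$ is cheap by (C3), and agent $3$ holds only objects of $A\cup\{x\}$. In both cases, six agents hold $78$ units of $\{x\}\cup B_j$, which has only $75$. Suppose now that $x$ is cheap. Then agent $3$ holds $13$ units of $x$, and agent $j$ holds only objects from his first two classes. So agent $j$ reports $\tT_j$ and holds $y_j$. This makes $y_j$ cheap, which we have just excluded.

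By (C1), $g$ holds no object of $\{x\}\cup B_j$. Suppose that he holds an object of $Z$, which is then cheap. By (C2), objects of $U_i$ are held only by the guards of $B_i$, and $y_i$ is held only by these guards and agent $i$. The other three guards hold at most $39$ units of $U_i$, so $g$ holds at least $6$. No other guard holds $y_i$, since he could trade it with $g$ for an object of $U_i$. Thus $g$ holds at least $7.5$ units of $y_i$. But $6+7.5>13$.

So $g$ holds only objects of $A\cup B_i$ in $R'$, and by (SP2) also in $R$. As $g$ was arbitrary, the guards hold $52$ units of $B_i$ in $R$, which proves the claim.

\step{Step 3: In $R$, agent $i$ holds at least $5$ units of $x$.}
First, let agent $i$ copy the report of agent $3$. If $R=(\tT_1,\tT_2,\tX)$, agent $j$ then holds at most $5$ units of $x$ by (c). If $R=(\tY,\tT_2,\tY)$, all three agents make the same report. In both cases, (a) and equal treatment of equals give agent $i$ at least $5$ units of $x$. By (b), he holds only objects from the first three classes of $\tD$. Let $R''$ arise from $R$ by letting agent $i$ report $\tD$. By (SP1), he holds at least $5$ units of $x$ in $R''$.

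Agent $i$ does not hold $y_j$ in $R''$. If $R=(\tT_1,\tT_2,\tX)$, this is (d). Otherwise, $R''=(\tY,\tD,\tY)$. If agent $2$ held $y_1$, there would be arcs from $y_1$ to all objects of $Z\cup\{y_2\}$. Agents $1$ and $3$ and the guards of $B_1$ strictly prefer $y_1$ to these objects, so they would hold none of them. By (b), they would hold $78$ units of $\{x\}\cup B_1$, which is impossible.

Agent $i$ does not hold any $z\in Z$ in $R''$ either. Otherwise, there is an arc $z\to y_i$, so no agent who strictly prefers $z$ to $y_i$ holds $y_i$. By (b), agent $i$ then holds at least $8$ units of $y_i$. Together with $x$ and $z$, this exceeds $13$ units.

Hence agent $i$ holds only objects of $A\cup\{x,y_i\}$ in $R''$, and by (SP2) also in $R$. By Step~2, at least $13-8=5$ of his units in $R$ belong to $x$.

\step{Step 4: Agent $1$ can manipulate in $(\tY,\tT_2,\tY)$.}
By Step~3, agent $3$ holds at most $5$ units of $x$ in $(\tT_1,\tT_2,\tX)$. In $(\tT_1,\tT_2,\tD)$, he holds only objects of $A\cup\{x\}\cup Z$ by (b) and (d). These are the first three classes of $\tX$, so he holds at most $5$ units of $x$ by (SP1). In $(\tT_1,\tT_2,\tY)$, he holds only objects from the first three classes of $\tD$ by (b). So (SP1) again bounds his share of $x$ by $5$ units.

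In $(\tT_1,\tT_2,\tY)$, agent $2$ holds at most $5$ units of $x$ by (c). Agent $1$ therefore holds at least $5$ units of $x$ by (a) and at least $8$ units of $y_1$ by (c). That is, he gets exactly $2$, $5$, and $8$ units of $A$, $x$, and $y_1$.

In $(\tY,\tT_2,\tY)$, agent $2$ holds at least $5$ units of $x$ by Step~3. By equal treatment of equals, agent $1$ gets at most $5$ units of $x$ and at most $7.5$ units of $y_1$, besides $2$ units of $A$. He thus strictly \sd-prefers the allocation that he obtains by reporting $\tT_1$. This contradicts weak strategyproofness.
\end{proof}

\begin{remark}
For $n=15$, condition $(\star)$ also holds if every agent weakly \sd-prefers his allocation to the uniform one. So this lower bound can replace equal treatment at the top in that case.
\end{remark}

\subsection{Three Indifference Classes}

The final manipulations in both proofs improve the probability of the third class. We now show that the first two classes can be protected completely. Our rule serves the agents' top classes first and their best remaining objects next, as in probabilistic versions of the Boston mechanism \citep[see, e.g.,][]{GSX23}. Like the rules of \citet{BM04}, its first stage randomizes over maximum matchings. The delicate part is the second stage, where an agent might hide an acceptable object in order to collect what is left of it later.

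We use a standard fact about bipartite graphs on agents and objects \citep{DM58}. Let $E$ be the set of objects covered by every maximum matching, and let $N^+$ be the set of agents with a neighbor outside $E$. Then $E\cup N^+$ is a minimum vertex cover. Recall also that every maximum matching covers all vertices of a minimum vertex cover and has no edge with both ends in it.

The rule $f^*$ proceeds in three stages.

\step{Stage 1.} Join every agent to the objects in his top class, and define $E$ and $N^+$ for this graph. For $o\in E$, let $s_{io}$ be the fraction of maximum matchings that match $i$ to $o$. The \emph{remaining demand} of agent $i$ is $d_i=1-\sum_{o\in E}s_{io}$. In particular, $d_i=1$ for $i\in N^+$. If $d_i>0$, let $C_i$ be the set of his best objects in $O\setminus E$. Otherwise, let $C_i=\emptyset$.

\step{Stage 2.} A \emph{flow} is a non-negative matrix $\varphi$ with $\varphi_{io}=0$ for $o\notin C_i$, column sums at most $1$, and row sums $|\varphi_i|\leq d_i$, with equality for $i\in N^+$. Flows exist because every maximum matching matches $N^+$ into $O\setminus E$. Among the flows of maximum total value, choose the unique flow $\varphi$ that minimizes $\sum_{i,o}\varphi_{io}^2$.

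Let $F$ be the smallest subset of $O\setminus E$ that contains all objects with column sum less than $1$ and contains $o$ whenever $\varphi_{io}>0$ and $C_i\cap F\neq\emptyset$. Call agent $i$ \emph{flexible} if $C_i\cap F\neq\emptyset$. By construction, some of any object in $F$ can be freed by shifting flow along a chain of agents without changing row sums. Since $\varphi$ has maximum value, every flexible agent satisfies $|\varphi_i|=d_i$.

\step{Stage 3.} Consider all assignments $p$ that agree with $s$ on the columns in $E$, agree with $\varphi$ on the columns in $O\setminus(E\cup F)$, and satisfy $p_i(C_i\cap F)=d_i$ for all flexible agents. One such assignment arises by completing $s$ and $\varphi$ arbitrarily to a doubly stochastic matrix. Among those that maximize $\sum_{i,o}p_{io}\,|\{o'\colon o\succ_i o'\}|$, the rule $f^*$ returns the unique one that minimizes $\sum_{i,o}p_{io}^2$.

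\begin{theorem}\label{thm:rule}
The rule $f^*$ is anonymous, neutral, and \sd-efficient. No agent can increase the probability of his top class by lying, and no lie that preserves this probability increases the probability of his second class.
\end{theorem}
\begin{proof}
Anonymity and neutrality hold because every stage is defined symmetrically and has a unique result. Moreover, the probability of an agent's top class equals the fraction of maximum matchings that cover him. This is clear if the class is contained in $E$, and both numbers are $1$ for agents in $N^+$.

\step{Claim 1: $f^*$ is \sd-efficient.}
Let $M=O\setminus(E\cup F)$. An agent who holds $o\in E$ has $o\in I_i^1\subseteq E$. So arcs that start in $E$ stay in $E$ and are not strict. An agent who holds $o\in M$ has $o\in C_i\subseteq M$. So arcs that start in $M$ either end in $E$, or stay in $M$ and are not strict. A trading cycle must therefore lie within $F$. Trading along it keeps every flexible agent within $C_i\cap F$, so it respects the constraints of Stage~3 and increases the objective. This is impossible, and Lemma~\ref{lem:cycle} gives the claim.

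\step{Claim 2: An agent either gets his top class for sure, or every report with a different top class makes it strictly less likely.}
Fix agent $i$ with true top class $I$ and the reports of the others. Consider the graph of Stage~1 without agent $i$. Let $\nu$ be its maximum matching size, $m_0\geq 1$ its number of maximum matchings, and $E_0\cup N_0^+$ the minimum vertex cover described above. If $I\not\subseteq E_0$, adding agent $i$ increases the maximum matching size, so he gets $I$ for sure.

Assume now that $I\subseteq E_0$. For $o\in E_0$, let $m_o$ be the number of matchings of size $\nu-1$ that avoid both $i$ and $o$. We have $m_o>0$, since we can delete the edge at $o$ from a maximum matching. Write $m(S)=\sum_{o\in S}m_o$, and let agent $i$ report the top class $I'$.

If $I'\not\subseteq E_0$, then $E_0\cup N_0^+\cup\{i\}$ is a minimum vertex cover. Thus $E_0\subseteq E$, agent $i$ is never matched into $E_0$, and he gets $I$ with probability $0$. If $I'\subseteq E_0$, then $E_0\cup N_0^+$ remains a minimum vertex cover. Again $E_0\subseteq E$, and he gets $I$ with probability
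\[
\frac{m(I\cap I')}{m_0+m(I')}.
\]
This expression is positive for $I'=I$ and strictly smaller for every $I'\neq I$.

\step{Claim 3: No report with the true top class increases the probability of the second class.}
Let $R'$ arise from $R$ by such a report of agent $i$, and mark all quantities for $R'$ by primes. The two profiles have the same $E$, $N^+$, $s$, and $d$, and the same sets $C_h$ for $h\neq i$. We may assume that agent $i$ does not get his top class for sure, so $i\notin N^+$ and $d_i>0$. He holds no object of $I_i^2\cap E$ in either profile. We may therefore also assume that $I_i^2\not\subseteq E$, so that $C_i=I_i^2\setminus E$.

In $R$, agent $i$ gets $C_i$ with probability at least $|\varphi_i|$. Let $p'=f^*(R')$ and suppose that $p'_i(C_i)>|\varphi_i|$. For every agent $h$, define $\psi_{ho}=p'_{ho}$ for $o\in C_h$ and $\psi_{ho}=0$ otherwise, where $C_i$ is the true set. Then $\psi$ is a flow for $R$ with $|\psi_i|>|\varphi_i|$.

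Draw an edge from $h$ to $o$ if $\psi_{ho}>\varphi_{ho}$, and from $o$ to $h$ if $\psi_{ho}<\varphi_{ho}$. By flow decomposition of $\psi-\varphi$, there is a simple path from $i$ that ends either at an object with a larger column sum in $\psi$ than in $\varphi$, or at an agent $k$ with $|\psi_k|<|\varphi_k|$. Let $\sigma$ be the matrix with entries $+1$ on the agent-to-object edges of this path, $-1$ on its object-to-agent edges, and $0$ elsewhere. For small $\varepsilon>0$, the matrix $\varphi+\varepsilon\sigma$ is a flow for $R$. Since $\varphi$ has maximum value, the path ends at an agent $k$. As $|\psi_k|<d_k$, this agent is not flexible in $R'$.

The path contains no object of $F'$. Indeed, the agent $h\neq i$ who follows such an object on the path is flexible in $R'$. So $h\neq k$, and the next object, which $h$ holds in $p'$, again belongs to $F'$. The path could thus never reach $k$.

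Consequently, $\psi$ agrees with $\varphi'$ on all edges of the path, which gives $\langle\sigma,\varphi'-\varphi\rangle>0$. Moreover, $\varphi'-\varepsilon\sigma$ is a flow for $R'$ if $\varepsilon$ is small: it decreases only positive entries, it increases only entries $(h,o)$ with $h\neq i$ and $o\in C_h$, and we have $i\notin N^+$ and $|\varphi'_k|=|\psi_k|<d_k$. Neither perturbation changes the total value. Since $\varphi$ and $\varphi'$ minimize the sum of squares, it follows that $\langle\sigma,\varphi\rangle\geq0$ and $\langle\sigma,\varphi'\rangle\leq0$. This is a contradiction.

\medskip
Reports with the true top class do not change its probability, so Claims~2 and~3 prove the statements on incentives.
\end{proof}

\begin{remark}\label{rem:sete}
The rule $f^*$ satisfies equal treatment at the top because Stage~1 is symmetric. Now let two agents share their first two classes. If they get their top class for sure or their second class is contained in $E$, both get the second class with probability $0$. Otherwise, they have the same $d_i$ and $C_i$, hence equal rows in $\varphi$, and both get the second class with probability $|\varphi_i|$. Thus $f^*$ satisfies strong equal treatment of equals when all agents have at most three classes.
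\end{remark}

\section{Consequences for Other Notions of Strategyproofness}

Under lexicographic strategyproofness, an agent cannot change the probability of his top class by reordering worse objects. This makes the additional condition of Theorem~\ref{thm:main} unnecessary.

\begin{corollary}\label{cor:lex}
No rule satisfies \sd-efficiency, lexicographic strategyproofness, and equal treatment of equals if $n\geq 15$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pad}, we may assume that $n=15$. Lexicographic strategyproofness implies weak strategyproofness, so it suffices to establish $(\star)$. Fix a preference relation $\succsim$ with top class $A$. We use induction on the number of agents who do not report $\succsim$, among the profiles in which all agents have top class $A$.

Consider an agent who does not report $\succsim$. If he switched to $\succsim$, he would get $2$ units of $A$ by the induction hypothesis. Lexicographic strategyproofness, applied in both directions, shows that he gets $2$ units of $A$ without switching too. The agents who report $\succsim$ share the remainder of $A$ equally, so they also get $2$ units each. This last argument covers the base case as well.
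\end{proof}

For weak preferences and $n\geq 15$, Corollary~\ref{cor:lex} strengthens the impossibility of \citet{BM01} by replacing full with lexicographic strategyproofness. For strict preferences, this strengthening is false.

If an agent has at most three classes, the probabilities of the first two determine that of the third. Theorem~\ref{thm:rule} and Remark~\ref{rem:sete} therefore give the following result, which shows that the number of classes in Theorem~\ref{thm:six} is optimal.

\begin{corollary}\label{cor:three}
If all preference relations have at most three indifference classes, then $f^*$ satisfies anonymity, neutrality, \sd-efficiency, strong equal treatment of equals, and lexicographic strategyproofness for every $n$.
\end{corollary}

Finally, a rule is \emph{Kelly-strategyproof} \citep{Kell77} if no agent has a lie such that he weakly prefers every object he then holds to every object he holds when truthful, with one strict preference. \citet{BBL22} ask whether this notion is compatible with anonymity and \sd-efficiency in voting. In the assignment domain, it is.

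\begin{corollary}
The rule $f^*$ is Kelly-strategyproof on the domain of all weak preferences.
\end{corollary}
\begin{proof}
By the proof of Claim~2 in Theorem~\ref{thm:rule}, a truthful agent holds an object from his top class. A successful lie must hence give him this class for sure. By Theorem~\ref{thm:rule}, he then gets it for sure when truthful, so there is no strict preference.
\end{proof}

\section{Conclusion}

We have asked which properties of the probabilistic serial rule can be retained when agents may be indifferent. No rule retains \sd-efficiency, equal treatment of equals, and lexicographic strategyproofness together. Weak strategyproofness is no remedy if agents with the same favorite objects must be treated alike with respect to these objects. Under strong equal treatment of equals, the boundary lies exactly between three and four indifference classes. In both impossibility proofs, indifferent agents enforce full service from a block of objects and thereby leave only a fraction of an object to the others.

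It remains open whether an anonymous rule can be \sd-efficient and weakly strategyproof on the full domain. Theorem~\ref{thm:main} shows what such a rule would have to do for $n\geq 15$: in some profile, it must give two agents with the same favorite objects different chances of getting them, solely because of how they rank the remaining objects. It would also be interesting to determine the smallest numbers of agents for which our impossibilities hold.

\end{document}
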